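\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\gf}{{\rm GF}}
\newcommand{\C}{{\mathcal C}}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\begin{document}

\title{A Short Proof of the Ding--Helleseth Criterion for Optimal
Ternary Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ternary cyclic codes with parameters $[3^m-1,3^m-1-2m,4]$ are optimal. In
2013, Ding and Helleseth characterized the monomials over $\gf(3^m)$ that
define such codes, by examining the possible weights and sign patterns of
short codewords in turn. In this paper, their criterion is read off from a
single relation that covers all nonzero codewords of weight at most three.
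The same relation and a counting argument give one short proof that planar
and almost perfect nonlinear monomials define optimal codes.
\end{abstract}

\section{Introduction}

Let $q=3^m$ and $n=q-1$. A ternary $[n,k,d]$ code is a subspace of
$\gf(3)^n$ of dimension $k$ whose nonzero words have least Hamming weight
$d$. It is {\em cyclic} if it is invariant under the cyclic shift. When a
word $(c_0,\ldots,c_{n-1})$ is written as $c(X)=\sum_i c_iX^i$, the cyclic
codes become the ideals of $\gf(3)[X]/(X^n-1)$, and each is specified by
the zeros of its generator polynomial. This paper concerns the code
$\C_{(1,e)}$ with zeros $\alpha$ and $\alpha^e$, where $\alpha$ is a
primitive element of $\gf(q)$.

Carlet, Ding and Yuan \cite{CDY05} showed that $\C_{(1,e)}$ is an optimal
$[n,n-2m,4]$ code whenever $x^e$ is planar. The main theorem of Ding and
Helleseth \cite[Theorem 4.1]{DH13} gives three conditions on $e$ that
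characterize these parameters. They applied it to almost perfect nonlinear
(APN) monomials and to several other families. Its proof is elementary and
solves three systems of equations: one for weight two, and one for each of
the two sign patterns in weight three. The later papers known to us either
quote the criterion \cite{LLHDT14,HY19,BZ26} or repeat this division into
cases for other pairs of zeros \cite{ZD14,FLZ16}.

We show that the three systems can be replaced by one relation, because
every nonzero codeword has two equal nonzero entries. The criterion follows
in Section \ref{sec-main}. In Section \ref{sec-apn}, planar and APN
monomials are treated together, without any computation of greatest common
divisors or cyclotomic cosets.

\section{Preliminaries}

In this section, we set up the parity checks of the code and bound its
minimum distance from above.

\subsection{Notation}

The following notation is in force throughout.
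\begin{itemize}
\item $q=3^m$, $n=q-1$ and $1<e<n$. In particular, $m\ge 2$.
\item $C_j=\{3^ij \bmod n: i\ge 0\}$ is the cyclotomic coset of $j$.
\item $\C_{(1,e)}$ consists of the words $c$ with
      $c(\alpha)=c(\alpha^e)=0$, and $d$ is its minimum distance.
\item $P(x)=(x,x^e)\in\gf(q)^2$ for $x\in\gf(q)$. The map $P$ is
      injective and $P(0)=0$.
\end{itemize}
If $e\notin C_1$, the generator polynomial of $\C_{(1,e)}$ is the product
of the minimal polynomials of $\alpha$ and $\alpha^e$, so the dimension is
$n-m-|C_e|$.

\subsection{Parity checks and the sphere packing bound}\label{sec-sp}

Label the $i$th position by $x=\alpha^i$. A word $(c_x)$ is then a codeword
exactly when its syndrome vanishes:
\begin{equation}\label{eqn-check}
\sum_{x\in\gf(q)^*}c_xP(x)=0.
\end{equation}
A cyclic shift multiplies all labels by the same element of $\gf(q)^*$.

There are at most $(n+1)^2$ syndromes, while the number of words of weight
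at most two is
$$
1+2n+4\binom n2=2n^2+1>(n+1)^2 .
$$
Two of these words therefore differ by a codeword, and so $d\le 4$. This
is the sphere packing argument \cite{HP03}, used for the same purpose in
\cite{DH13}. It applies to every ternary $[n,n-2m]$ code, which is why the
parameters $[n,n-2m,4]$ are optimal.

\section{The criterion for the ternary cyclic codes $\C_{(1,e)}$}
\label{sec-main}

We first describe all short codewords at once.

\begin{lemma}\label{lem-rel}
We have $d\le 3$ if and only if
\begin{equation}\label{eqn-rel}
P(1)+P(x)=\epsilon P(z)
\end{equation}
for some $x\in\gf(q)\setminus\{0,1\}$, $z\in\gf(q)$ and $\epsilon=\pm1$.
\end{lemma}

\begin{IEEEproof}
Relation (\ref{eqn-rel}) gives a codeword of weight at most three. It is
nonzero, as the right side cancels at most one of the two terms on the left.

Conversely, a nonzero codeword has two equal nonzero entries, since
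otherwise (\ref{eqn-check}) would read $P(x)=0$ or $P(x)=P(y)$ for distinct
labels $x,y$. After a shift and a change of sign, these entries equal $1$
and have labels $1$ and $x$. If the weight is at most three, at most one
further term remains, and (\ref{eqn-check}) is (\ref{eqn-rel}), with $z=0$
if there is none.
\end{IEEEproof}

The second sentence of the next theorem is \cite[Theorem 4.1]{DH13}.

\begin{theorem}\label{thm-main}
The code $\C_{(1,e)}$ has minimum distance $4$ if and only if
\begin{itemize}
\item[C1:] $e$ is even;
\item[C2:] $x=1$ is the unique root of $(x+1)^e+x^e+1$ in $\gf(q)^*$; and
\item[C3:] $x=0$ is the unique root of $(x+1)^e-x^e-1$ in $\gf(q)$.
\end{itemize}
In particular, when $e\notin C_1$ and $|C_e|=m$, these conditions hold if
and only if $\C_{(1,e)}$ is a $[3^m-1,3^m-1-2m,4]$ code.
\end{theorem}

\begin{IEEEproof}
The first coordinate of (\ref{eqn-rel}) says that $z=\epsilon(x+1)$. Since
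$d\le 4$, Lemma \ref{lem-rel} shows that $d=4$ exactly when
\begin{equation}\label{eqn-one}
x^e+1=\epsilon^{e+1}(x+1)^e
\end{equation}
has no solution with $x\notin\{0,1\}$ and $\epsilon=\pm1$. For odd $e$,
$x=-1$ is a solution. For even $e$, the signs $\epsilon=-1$ and
$\epsilon=1$ give the polynomials of C2 and C3, whose only roots in
$\{0,1\}$ are $1$ and $0$, respectively. This proves the first assertion.
Under the hypotheses of the second, the dimension is $n-2m$.
\end{IEEEproof}

Thus C1, C2 and C3 are one condition, and the parity of $e$ is the instance
$x=-1$ of it. Combining C2 and C3 into $(x+1)^e=\pm(x^e+1)$ is a familiar
step in applications of the criterion, for instance in
\cite[Theorems 5.4 and 7.1]{DH13} and \cite{BZ26}. Shifting one position to
the label $1$ is also the normalization of \cite{DH13}. What is different
here is that one equation is obtained directly from the code, before any
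weights or signs are distinguished.

\begin{example}
Let $e=4$. The polynomials of C2 and C3 are $-(x-1)^4$ and $x(x^2+1)$.
Hence $d=4$ exactly when $-1$ is a nonsquare in $\gf(q)$, that is, when $m$
is odd.
\end{example}

\section{The optimal cyclic codes from planar and APN monomials}
\label{sec-apn}

The monomial $x^e$ is {\em planar or APN} precisely when, for all $a\ne0$
and $b$ in $\gf(q)$, the equation
\begin{equation}\label{eqn-diff}
P(t+a)-P(t)=(a,b)
\end{equation}
has at most two solutions $t\in\gf(q)$. Studying such functions through the
parity checks $P(x)$ follows the binary theory of Carlet, Charpin and
Zinoviev \cite{CCZ98}. The planar case of the next theorem is due to
Carlet, Ding and Yuan \cite{CDY05}, and the APN case is
\cite[Theorem 6.1]{DH13}.

\begin{theorem}\label{thm-apn}
Every planar or APN monomial $x^e$ over $\gf(3^m)$ defines a code
$\C_{(1,e)}$ with parameters $[3^m-1,3^m-1-2m,4]$.
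\end{theorem}

\begin{IEEEproof}
The $q(q-1)$ differences $P(t+a)-P(t)$ with $a\ne0$ take at least
$q(q-1)/2>q^2/3$ values. No proper $\gf(3)$-subspace of $\gf(q)^2$ is this
large. So the vectors $P(x)$ span $\gf(q)^2$, and by (\ref{eqn-check}) the
dimension of the code is $n-2m$.

Suppose that (\ref{eqn-rel}) holds, where we take $\epsilon=-1$ if $z=0$.
If $\epsilon=-1$, then in characteristic three
$$
P(x)-P(1)=P(z)-P(x)=P(1)-P(z).
$$
Call this vector $(a,b)$. Then $a=x-1\ne0$, and $1$, $x=1+a$, $z=1+2a$ are
three solutions of (\ref{eqn-diff}). If $\epsilon=1$, then $x+1=z\ne0$ and
$(x+1)^e=x^e+1$. Dividing by $x^e$ shows that $1/x$ satisfies the same
equation. As $x\ne0,\pm1$, the elements $0$, $x$, $1/x$ are three solutions
of (\ref{eqn-diff}) with $a=b=1$. Both outcomes contradict the hypothesis,
so $d=4$ by Lemma \ref{lem-rel} and Section \ref{sec-sp}.
\end{IEEEproof}

The two triples of solutions are those found by Ding and Helleseth in their
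proof of the APN case. Their preliminary steps
\cite[Lemmas 2.1 and 5.1]{DH13} establish that $e$ is even, that
$\gcd(e,n)=2$, that $|C_e|=m$ and that $e\notin C_1$. None of these facts is
needed above: the count of differences gives the dimension, and the value
$z=0$ accounts for weight two.

\section{Concluding remarks}

The criterion of Ding and Helleseth and its application to planar and APN
monomials both rest on relation (\ref{eqn-rel}). The further families in
\cite[Section VII]{DH13} are applications of the criterion and have not been
revisited here. The proof of Lemma \ref{lem-rel} uses only that the code is
ternary and cyclic, that $P$ is injective and that $P(0)=0$. It therefore
holds unchanged for $P(x)=(x^u,x^v)$ with $u,v\ge1$ and $\gcd(u,v,n)=1$,
that is, for the corresponding codes with zeros $\alpha^u$ and $\alpha^v$.

\end{document}
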